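# Duality and Coherence of the Repulsive Anyon-Hubbard Chain at Large Filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** On two sites, a Kerr transformation maps the anyon-Hubbard model onto the Bose-Hubbard model. We extend this relation to open chains with any number $L$ of sites, for all rational angles $\theta=2\pi p/q$, all repulsions $U>0$, and large particle number $N$. An explicit density-dependent operator turns the bosonic ground state into the anyonic one, with a norm error of order $N^{-1/4}$. The low-lying spectrum is harmonic with renormalized plasma frequencies, and each level becomes a multiplet of $q^{\lfloor (L-1)/2\rfloor}$ states. The ground multiplet is split by less than any power of $1/N$. A complementary bound at finite $N$ shows that the associated entropy survives in the thermodynamic limit. The resonant coherences of the dimer persist for every $L$, whereas the suppression of off-resonant coherences already fails for three sites.

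## I. Introduction

Density-dependent Peierls phases turn lattice bosons into one-dimensional anyons [1], and the resulting anyon-Hubbard model has been realized with cold atoms [2]. Its symmetries and its two-particle sector are well understood, but integrability is not expected for more than two particles on more than two sites [3]. Beyond few-body states [4], the theory rests mainly on numerics, mean-field approximations and effective field theories [1,5,6].

The exception is the dimer [7]. Bonkhoff, Jäger, Schneider, Pelster and Eggert [8] showed that it is unitarily equivalent to the Bose-Hubbard dimer. They found that the coherence of order $m$ survives at large $N$ only if $m\theta$ is a multiple of $2\pi$, analytically for $U=0$ and numerically in the Josephson regime. They also asked whether a similar non-linear transformation of the bosonic ground state can give, or approximate, the anyonic ground state on several sites.

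Here we answer this question for every chain length and every rational angle in the Josephson regime. The Kerr transformation has to be supplemented by a periodic filter and a number squeezing. For $L\ge3$ the filter is not unique, which produces a near-degeneracy that grows exponentially with $L$. The exact symmetries classified in Ref. [3] do not enforce this degeneracy.

Several ingredients are borrowed. The statistical angle is known to act as a flux in configuration space [2,4], and we use Zak's magnetic translations [9] for this flux. For three sites the problem resembles the weakly trapped Harper-Hofstadter model [10]. The two-scale expansion is a standard tool of homogenization [11]. Related near-degeneracies occur in Josephson arrays that host Majorana or parafermion modes [12].

Section II introduces the model. Section III states the duality and the finite-$N$ bounds, and Sec. IV derives the coherence properties. The proofs are given in the Appendices.

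## II. The Model

In terms of bosons $b_j$, related to the anyons by $a_j=b_je^{i\theta\sum_{l<j}n_l}$, the open chain is described by

$$
H=-J\sum_{j=1}^{L-1}\left(b_j^\dagger b_{j+1}e^{i\theta n_j}+\mathrm{h.c.}\right)+\frac U2\sum_{j=1}^Ln_j(n_j-1),\tag{1}
$$

with $J,U>0$. The dimer of Ref. [8] is the case $L=2$, with $2J$ in place of $J$. We write $\ell=L-1$ for the number of bonds, $\nu=N/L$ for the filling, and $E_1\le E_2\le\dots$ for the $N$-particle energies.

Unless stated otherwise, $\theta=2\pi p/q$ with coprime $p$ and $q$, and $N\to\infty$ at fixed $L,\theta,J,U$. This limit lies in the Josephson regime $N^{-1}\ll U/J\ll N$. Positive constants $c$ may depend on the fixed parameters, but not on $N$.

We label Fock states by the heights $h_j=n_1+\dots+n_j$, $j=1,\dots,\ell$. Wave functions are extended by zero to all $h\in\mathbb Z^\ell$. If $T_j$ raises $h_j$ by one, then $b_j^\dagger b_{j+1}=T_js_j$ with $s_j=\sqrt{(n_j+1)n_{j+1}}$. The multi-site Kerr operator

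$$
G=\exp\Big[\frac{i\theta}{2}\sum_{j=1}^{\ell}h_j(h_j-1)\Big],\qquad t_j\equiv G^\dagger T_jG=T_je^{-i\theta h_j},\tag{2}
$$

brings the Hamiltonian into the form

$$
\tilde H=G^\dagger HG=-J\sum_{j=1}^\ell(u_js_j+\mathrm{h.c.})+\frac U2\sum_{j=1}^L n_j(n_j-1).\tag{3}
$$

Here we have introduced the first of two families of unitaries,

$$
u_j=T_je^{-i\theta h_{j-1}},\qquad v_j=T_je^{-i\theta h_{j+1}}.\tag{4}
$$

In these and similar phase factors, $h_0$ and $h_L$ are read as zero. Direct multiplication gives

$$
u_ju_{j+1}=e^{i\theta}u_{j+1}u_j,\qquad v_jv_{j+1}=e^{-i\theta}v_{j+1}v_j,\qquad [u_j,v_{j'}]=0,\tag{5}
$$

and all other pairs commute.

For $L=2$ we have $u_1=T_1$, and Eq. (3) is the duality of Ref. [8]. For $L\ge3$ the first relation in Eq. (5) is a flux that no gauge transformation removes. The $v_j$ are the corresponding magnetic translations. They are not symmetries of $\tilde H$, because they change $s_j$ and the interaction energy.

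## III. Duality Relation

### A. Clock Chain

Let $\mathcal P$ be the space of functions $w(h)$ with period $q$ in each height, with norm $\|w\|^2=\sum_{h\in\mathbb Z_q^\ell}|w(h)|^2$. On $\mathcal P$ we have $u_j^q=v_j^q=1$, so the $u_j$ are the bond operators of a $\mathbb Z_q$ clock chain [13]. Define

$$
K(k)=\sum_{j=1}^\ell\left(e^{ik_j}u_j+\mathrm{h.c.}\right),\qquad r=\lfloor\ell/2\rfloor,\qquad d=q^r.\tag{6}
$$

Let $\lambda(k)$ be the largest eigenvalue of $K(k)$ and let $\lambda_0=\lambda(0)$. Appendix A proves three facts.

**(a)** The space factorizes as $\mathcal P\cong\mathcal C\otimes\mathbb C^d$, with all $u_j$ acting on $\mathcal C$ only. On $\mathcal C$ the eigenvalue $\lambda_0$ is simple, with normalized eigenvector $\varphi$. Its eigenspace in $\mathcal P$ is therefore the $d$-dimensional space $\mathcal V=\varphi\otimes\mathbb C^d$.

**(b)** For all $k$, $\ \lambda(k)\le\lambda_0-c\sum_j|1-e^{iqk_j}|^2$.

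**(c)** For even $L$, the operator $Z=u_1u_3\cdots u_\ell$ equals one on $\mathcal V$.

By (a) and (b), $\lambda(k)=\lambda_0-k\cdot Dk+O(|k|^3)$ with a positive definite stiffness matrix $D$. Second-order perturbation theory gives

$$
D_{jj'}=\delta_{jj'}\,\mathrm{Re}\langle u_j\rangle_\varphi-\mathrm{Re}\langle I_jRI_{j'}\rangle_\varphi,\qquad I_j=i(u_j-u_j^\dagger).\tag{7}
$$

Here $R$ is the inverse of $\lambda_0-K(0)$ on the complement of $\varphi$, and $R\varphi=0$. It follows that $0<D\le\mathbb 1$.

For bosons and for the dimer, $D=\mathbb 1$. In all other cases $D\neq\mathbb 1$, since no vector is fixed by both $u_1$ and $u_2$.

### B. Ground States and Spectrum

We introduce the scales

$$
\omega=\sqrt{\nu JU},\qquad \eta=\Big(\frac{U}{\nu J}\Big)^{1/4},\qquad \xi_j=\eta\,(h_j-j\nu).\tag{8}
$$

Then $\sum_j(n_j-\nu)^2=\eta^{-2}\,\xi\cdot C\xi$, where $C$ is the $\ell\times\ell$ tridiagonal matrix with entries $-1,2,-1$. The slow motion is governed by the oscillator

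$$
H_{\rm osc}=-\nabla\cdot D\nabla+\tfrac12\,\xi\cdot C\xi.\tag{9}
$$

Its eigenvalues $\epsilon_1<\epsilon_2\le\dots$ are the numbers $\sum_a\sqrt{2\mu_a}\,(m_a+\frac12)$. Here $m_a=0,1,\dots$, and the $\mu_a$ are the eigenvalues of $DC$. Its ground state is proportional to $e^{-\xi\cdot M\xi/2}$, where $MDM=C/2$, that is,

$$
M=M_0(M_0DM_0)^{-1/2}M_0,\qquad M_0=(C/2)^{1/2}.\tag{10}
$$

Since $D\le\mathbb 1$ and the square root is operator monotone, $M\ge M_0$. For $w\in\mathcal V$ we now define the density-dependent operator

$$
W_w=q^{\ell/2}\Big(\frac{\det M}{\det M_0}\Big)^{1/4}\;G\;w(h)\;e^{-\frac12\xi\cdot(M-M_0)\xi}.\tag{11}
$$

It is bounded uniformly in $N$. Our main result consists of the following three statements, which are proved in App. B.

**(i) Spectrum.** For every fixed $i$,

$$
E_i=E_*+\omega\,\epsilon_{\lceil i/d\rceil}+O(N^{1/4}),\qquad E_*=\tfrac U2N(\nu-1)-\nu J\lambda_0.\tag{12}
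$$

The level spacing is of order $\omega\propto N^{1/2}$, so every oscillator level appears $d=q^{\lfloor(L-1)/2\rfloor}$ times.

**(ii) Splitting.** The lowest $d$ levels, which span the *ground multiplet*, obey

$$
E_d-E_1=O(N^{-\alpha})\quad\text{for every }\alpha>0.\tag{13}
$$

**(iii) Duality.** Let $|\gamma(0)\rangle$ be the Bose-Hubbard ground state with the same $N,L,J,U$. For every normalized $|\Psi\rangle$ in the ground multiplet, and in particular for every anyonic ground state, there is a unit vector $w\in\mathcal V$ with

$$
\big\|\,|\Psi\rangle-W_w|\gamma(0)\rangle\,\big\|\le cN^{-1/4}.\tag{14}
$$

Conversely, every unit vector $w\in\mathcal V$ arises from such a state.

For $L=2$ we have $w=q^{-1/2}$ and $M=M_0$. Then $W_w$ is exactly the transformation of Ref. [8].

For $L\ge3$ and $q\ge2$ the operator $W_w$ is not unitary, and this cannot be avoided. A density-dependent phase preserves the distribution of $\xi$, but the limiting Gaussian distributions of anyons and bosons differ because $M\ne M_0$. Being bounded, $W_w$ is proportional to a measurement operator whose success probability on $|\gamma(0)\rangle$ does not vanish as $N\to\infty$.

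### C. Finite $N$ and Long Chains

Equations (12)–(14) hold at fixed $L$. Two further bounds, proved in App. C, involve no limit. Let $L\ge3$ and $U\ge J$. For $q\ge2$ and $N\ge(q+1)L$,

$$
\frac1d\sum_{i=1}^dE_i\le E_1+12\,q^2UL.\tag{15}
$$

Thus at least $d/2$ levels lie within an energy $24q^2U$ per site of the ground state. In the thermodynamic limit this window carries an entropy of at least $\frac12\ln q$ per site. Its width is independent of the filling, whereas the plasma energy $\omega$ grows as $\sqrt\nu$.

For every angle $0<|\theta|\le\pi$, rational or not, and $N\ge3L$,

$$
E_2-E_1\le\frac{384\,\pi\,UL}{|\theta|}.\tag{16}
$$

The bosonic gap grows as $\sqrt N$, by Eq. (12) with $q=1$. Hence at large $N$ the isospectrality of the dimer fails on every longer chain, at every nonzero angle.

## IV. Coherence

For sites $j<j'$ we consider the bosonic coherence functions

$$
g^{(m)}_{jj'}=\frac{\langle(b_j^\dagger b_{j'})^m\rangle}{(\langle n_j\rangle\langle n_{j'}\rangle)^{m/2}},\tag{17}
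$$

which reduce to those of Ref. [8] for $L=2$. For fixed $m$ and any state of the ground multiplet, the duality gives (App. D)

$$
g^{(m)}_{jj'}=\langle w|(t_jt_{j+1}\cdots t_{j'-1})^m|w\rangle+O(N^{-1/4}).\tag{18}
$$

### A. Amplification and Suppression

The $t_j$ commute with each other, and on $\mathcal P$ they obey $t_j^q=e^{-i\theta q(q-1)/2}=(-1)^{q-1}$. Therefore

$$
|g^{(m)}_{jj'}|\to1\qquad\text{if }m\theta\in2\pi\mathbb Z,\tag{19}
$$

for every $L$ and every pair of sites.

For even $L$, Eqs. (2) and (4) give $t_jZ=e^{i(-1)^j\theta}Zt_j$. If $j'-j$ is odd, the operator in Eq. (18) thus commutes with $Z$ up to the phase $e^{\pm im\theta}$. Since $Zw=w$ by (c),

$$
g^{(m)}_{jj'}\to0\qquad\text{if }L\text{ is even, }\ j'-j\text{ is odd, and }m\theta\notin2\pi\mathbb Z.\tag{20}
$$

Equations (19) and (20) hold for every $U>0$. For $L=2$ they establish, at large $N$, the robustness against repulsion that was observed numerically in Ref. [8].

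### B. Pseudo-Fermions

At $\theta=\pi$ the $u_j$ are Hermitian on $\mathcal P$, so $I_j=0$ and $D$ is diagonal. The clock chain is then the critical transverse-field Ising chain, and App. D yields

$$
D_{jj}=\frac4{L+1}\sum_{a=1}^{\lfloor L/2\rfloor}\sin\frac{\pi aj}{L+1}\,\sin\frac{\pi a(j+1)}{L+1}.\tag{21}
$$

Pseudo-fermions therefore have the plasma frequencies of bosons with hopping amplitudes $JD_{jj}$. Each level is repeated $2^{\lfloor(L-1)/2\rfloor}$ times. For three sites $D=\mathbb 1/\sqrt2$, so all levels are doublets and both frequencies are reduced by the factor $2^{-1/4}$.

### C. Three Sites

The suppression (20) does not carry over to the trimer. For every $q\ge2$, its ground multiplet contains states with

$$
|g^{(1)}_{13}|\to\lambda_0/4\ge\tfrac12,\tag{22}
$$

although the first-order coherence of the dimer tends to zero.

At $\theta=\pi$ symmetry fixes the value in the true ground state. The Hamiltonian is then real and commutes with a generalized reflection [3]. Every ground state that is real and has definite reflection parity obeys

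$$
g^{(1)}_{12}\to0,\qquad g^{(1)}_{23}\to0,\qquad |g^{(1)}_{13}|\to\tfrac12.\tag{23}
$$

A non-degenerate ground state has both properties, up to a global phase. The two outer wells thus interfere with each other, while neither interferes with the middle one. Equations (22) and (23) are derived in App. D.

## V. Conclusions

The duality of the anyon-Hubbard dimer is the two-site case of the transformation (11), which applies to chains of any length at large filling. Beyond two sites, the statistics has effects that the dimer cannot show. It softens the plasma modes, multiplies every level by $q^{\lfloor(L-1)/2\rfloor}$, and allows off-resonant coherence to survive.

Two questions remain open. First, we have not determined in general which $w\in\mathcal V$ the true ground state selects. By Eq. (13), this is decided beyond all orders in $1/N$. Second, for irrational $\theta/2\pi$ we have the gap bound (16), but no analogue of Eq. (14).

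## Appendix A: Properties of the Clock Chain

We conjugate with the periodic phase $X=\exp(-i\theta\sum_{j\text{ even}}h_jh_{j+1})$ and obtain

$$
X^\dagger u_jX=\begin{cases}T_j,&j\text{ odd},\\ T_j\,e^{i\theta(h_{j+1}-h_{j-1})},&j\text{ even}.\end{cases}\tag{A1}
$$

In this gauge the $r$ shifts $T_j$ with even $j$ commute with all bond operators. Their eigenvalues are $e^{i\theta\sigma_j}$ with $\sigma_j\in\mathbb Z_q$, because $p$ and $q$ are coprime. This splits $\mathcal P$ into $d$ sectors. Each is a copy of the space $\mathcal C$ of functions of the odd heights.

Within a sector, $u_j=e^{i\theta(\sigma_j+h_{j+1}-h_{j-1})}$ for even $j$. Working from right to left, we absorb each $\sigma_j$ into a translation of $h_{j-1}$. All sectors then carry the same operators $u_j$, which proves the factorization in (a).

On $\mathcal C$ the matrix $K(0)$ is irreducible and has non-negative off-diagonal entries. By the Perron-Frobenius theorem, its largest eigenvalue is simple and $\varphi$ is strictly positive. This completes (a).

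For even $L$, the operator $Z$ translates all odd heights by one. It commutes with $K(0)$ and preserves positivity. Hence $Z\varphi=\varphi$, which is (c).

To prove (b), write $k=(k_{\rm o},k_{\rm e})$ for the odd and even components. On $\mathcal C$, the even components enter only a real diagonal potential. Let $\chi>0$ be the top eigenvector of $K(0,k_{\rm e})$. For $f=\chi g$, the eigenvalue equation of $\chi$ gives

$$
\langle f|\lambda(0,k_{\rm e})-K(k)|f\rangle=\sum_{j\text{ odd}}\sum_h\chi(h)\,\chi(h-\mathbf e_j)\,\big|g(h)-e^{ik_j}g(h-\mathbf e_j)\big|^2.\tag{A2}
$$

Since $T_j^q=1$, telescoping shows that $|1-e^{iqk_j}|\,\|g\|\le q\,\|(1-e^{ik_j}T_j)g\|$. The ratio $\min\chi/\max\chi$ is positive, continuous and periodic in $k_{\rm e}$, so it has a positive lower bound. Consequently

$$
\lambda(k)\le\lambda(0,k_{\rm e})-c\sum_{j\text{ odd}}|1-e^{iqk_j}|^2.\tag{A3}
$$

If the sum in $X$ runs over odd $j$ instead, the roles of odd and even bonds in Eq. (A1) are exchanged. Applying the same estimate in each sector of that gauge gives

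$$
\lambda(0,k_{\rm e})\le\lambda_0-c\sum_{j\text{ even}}|1-e^{iqk_j}|^2.\tag{A4}
$$

Equations (A3) and (A4) prove (b).

## Appendix B: Proof of the Duality

We study the rescaled Hamiltonian

$$
A=\frac{\tilde H-E_*}{\omega}=\eta^{-2}\Big[\lambda_0-\sum_j\Big(u_j\frac{s_j}{\nu}+\mathrm{h.c.}\Big)\Big]+\tfrac12\,\xi\cdot C\xi.\tag{B1}
$$

Note that $1/\nu=(J/U)\eta^4$ and $\eta\propto N^{-1/4}$. We first bound the number of low eigenvalues of $A$ from above. We then construct that many approximate eigenvectors.

### 1. Lower Bound on the Eigenvalues

Let $B$ be the operator (B1) on all of $\mathbb Z^\ell$, with $s_j/\nu$ replaced by one. We use the unitary Bloch transform

$$
F(\kappa,\bar h)=\Big(\frac{q\eta}{2\pi}\Big)^{\ell/2}\sum_{h\equiv\bar h\ (\mathrm{mod}\ q)}e^{i\kappa\cdot\xi}\,\psi(h),\qquad |\kappa_j|\le\frac{\pi}{q\eta}.\tag{B2}
$$

It takes values in $\mathcal P$ and maps $u_j$ to $e^{i\eta\kappa_j}u_j$ and $\xi$ to $-i\nabla_\kappa$. Thus

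$$
\langle B\rangle=\int d\kappa\,\Big[\eta^{-2}\langle F|\lambda_0-K(\eta\kappa)|F\rangle+\tfrac12\sum_{jj'}C_{jj'}\langle\partial_jF|\partial_{j'}F\rangle\Big].\tag{B3}
$$

Both terms are non-negative.

The number $s_j$ lies between $n_j+1$ and $n_{j+1}$, so $|s_j-\nu|\le c(1+|\xi|/\eta)$. For normalized $N$-particle states this implies

$$
|\langle A\rangle-\langle B\rangle|\le c\,\eta\,(1+\langle B\rangle).\tag{B4}
$$

Consider a sequence of normalized states with $N\to\infty$ and $\langle A\rangle$ bounded above. Then $\langle B\rangle$ is bounded. By (b), the first term of the integrand in Eq. (B3) is at least $c|\kappa|^2\|F\|^2$. The second term bounds $\nabla F$ in $L^2$. By Rellich's theorem, a subsequence of the functions $F$, extended by zero, converges in $L^2$ to a limit $F_\infty$. The gradients converge weakly on bounded sets.

Let $P(k)$ project onto the top eigenspace of $K(k)$. By (a), this projection is continuous near $k=0$ and is separated from the remaining spectrum by a gap. On bounded sets of $\kappa$, the first term of the integrand is therefore at least

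$$
\big(\kappa\cdot D\kappa-O(\eta)\big)\|F\|^2+c\,\eta^{-2}\big\|(1-P(\eta\kappa))F\big\|^2.\tag{B5}
$$

Hence $F_\infty$ takes values in $\mathcal V$. Weak lower semicontinuity gives $\liminf\langle A\rangle\ge\langle F_\infty|H_{\rm osc}|F_\infty\rangle$, with $H_{\rm osc}$ in the momentum representation.

We apply this to the lowest $i$ eigenvectors of $A$ and to their linear combinations. The limits of the eigenvectors are orthonormal in $L^2(\mathbb R^\ell)\otimes\mathcal V$. The min-max principle then yields

$$
\liminf_{N\to\infty}\frac{E_i-E_*}{\omega}\ge\epsilon_{\lceil i/d\rceil}.\tag{B6}
$$

### 2. Approximate Eigenvectors

Let $\Phi(\xi)$ be a $\mathcal P$-valued polynomial times $e^{-\xi\cdot M\xi/2}$. On physical configurations we set

$$
\psi_\Phi(h)=(q\eta)^{\ell/2}\,\Phi(\xi)(h\bmod q).\tag{B7}
$$

Configurations with some $|n_j-\nu|>\nu/2$ have $|\xi|\ge c\eta^{-3}$. They contribute less than any power of $\eta$ to all norms below, because $\|A\|$ grows only polynomially in $1/\eta$. By Poisson summation, $\|\psi_\Phi\|^2=\int\|\Phi\|^2d\xi$ to the same accuracy.

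On such states, $u_j$ acts on $\Phi$ as $u_je^{-\eta\partial_j}$. Moreover, $s_j/\nu=1+O(\eta^3)$ has a Taylor series in $\eta$ whose coefficients are polynomials in $\xi$. Thus $A$ acts as $\eta^{-2}\sum_{a\ge0}\eta^aA_a$, with

$$
A_0=\lambda_0-K(0),\qquad A_1=-i\sum_jI_j\partial_j,\qquad A_2=-\tfrac12\sum_j(u_j+u_j^\dagger)\partial_j^2+\tfrac12\,\xi\cdot C\xi.\tag{B8}
$$

By Taylor's theorem and the Gaussian decay, truncating this series causes a norm error of the first omitted order.

Every $A_a$ is a differential operator with polynomial coefficients, and it acts on $\mathcal P$ only through $u_j$ and $u_j^\dagger$. By (a), it is therefore the identity on the factor $\mathbb C^d$. This is the origin of the degeneracy.

We may thus work in $\mathcal C$. We seek $\Phi=\sum_a\eta^a\Phi_a$ and $e=\sum_a\eta^ae_a$, where $\Phi_a=f_a\varphi+\Phi_a^\perp$ with $\Phi_a^\perp\perp\varphi$. The eigenvalue equation becomes

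$$
\sum_{b=0}^aA_b\Phi_{a-b}=\sum_{b=0}^{a-2}e_b\Phi_{a-2-b},\qquad a=0,1,2,\dots\tag{B9}
$$

The component orthogonal to $\varphi$ determines $\Phi_a^\perp$ from lower orders, by applying $R$. In particular, $\Phi_0^\perp=0$ and $\Phi_1^\perp=-RA_1f_0\varphi$.

Since $k=0$ maximizes $\lambda$, we have $\langle I_j\rangle_\varphi=0$. The component along $\varphi$ is thus trivial for $a=0,1$. Equation (7) shows that $\langle A_2-A_1RA_1\rangle_\varphi=H_{\rm osc}$. The components along $\varphi$ for $a\ge2$ therefore read

$$
(H_{\rm osc}-e_0)f_0=0,\qquad (H_{\rm osc}-e_0)f_b=e_bf_0+\rho_b\quad(b\ge1).\tag{B10}
$$

Here $\rho_b$ is a polynomial times the Gaussian, determined by $f_0,\dots,f_{b-1}$ and $e_0,\dots,e_{b-1}$.

*Proof of (i).* Let $e_0$ be an eigenvalue of $H_{\rm osc}$ with multiplicity $n$. For any eigenfunction $f_0$, we solve Eq. (B9) for $a\le2$ and take the tensor product with any vector in $\mathbb C^d$. This gives an $nd$-dimensional space on which $\|(A-e_0)\psi\|\le c\eta\|\psi\|$. Hence $A$ has at least $nd$ eigenvalues within $c\eta$ of $e_0$. Equation (B6) excludes any further eigenvalues below a fixed energy. Since $\omega\eta\propto N^{1/4}$, Eq. (12) follows.

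*Proof of (ii).* Let $e_0=\epsilon_1$, which is simple, and let $f_0$ be the normalized Gaussian. Each $\rho_b$ is a finite combination of oscillator eigenfunctions. With $e_b=-\langle f_0|\rho_b\rangle$, Eq. (B10) is therefore solvable in the same class at every order.

For any $\alpha$, truncation at sufficiently high order gives a single number $e=\epsilon_1+O(\eta)$ and a $d$-dimensional space on which $\|(A-e)\psi\|\le c\eta^\alpha\|\psi\|$. So $A$ has $d$ eigenvalues within $c\eta^\alpha$ of $e$. By (i) these are the lowest ones, which proves Eq. (13).

*Proof of (iii).* For unit $w\in\mathcal V$, the state $\psi_{f_0w}$ differs by $O(\eta)$ from one of the approximate eigenvectors just constructed. By (i), the remaining spectrum of $A$ stays a finite distance away from $\epsilon_1$. Hence $G\psi_{f_0w}$ lies within $O(\eta)$ of the ground multiplet.

The map $w\mapsto G\psi_{f_0w}$ is linear and isometric up to $O(\eta)$. Since $\mathcal V$ and the multiplet both have dimension $d$, every normalized state of the multiplet is approximated in this way.

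The case $q=1$ of this argument shows that

$$
\gamma(0)=\eta^{\ell/2}\Big(\frac{\det M_0}{\pi^\ell}\Big)^{1/4}e^{-\xi\cdot M_0\xi/2}+O(\eta)\tag{B11}
$$

in norm. Applying the uniformly bounded operator $W_w$ gives $W_w\gamma(0)=G\psi_{f_0w}+O(\eta)$. This proves Eq. (14).

## Appendix C: Bounds at Finite $N$

We work with $\tilde H$ and denote its interaction term by $V$. In the first two steps $\theta$ is arbitrary.

### 1. Removing a Particle

The operator $\beta_j=v_j^\dagger\cdots v_\ell^\dagger\sqrt{n_j}$, with $\beta_L=\sqrt{n_L}$, removes a particle from site $j$. We regard it as a map from the $N$-particle to the $(N-1)$-particle space.

Because the $v_j$ commute with the $u_j$, the commutators of $\beta_j$ with the hopping terms are those of $b_j$ in the bosonic model, up to unitary factors. Only two are nonzero. They equal $J\sqrt{n_{j\pm1}}$, multiplied from the left by a unitary.

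In a ground state $\psi$, the hopping thus contributes at most $2JN$ to $\sum_j\langle\beta_j\psi|[\tilde H,\beta_j]\psi\rangle$. The interaction contributes $-U\sum_j\langle n_j(n_j-1)\rangle\le-UN(N/L-1)$. Since $\sum_j\|\beta_j\psi\|^2=N$, the variational principle gives

$$
E_1(N-1)\le E_1(N)+2J+U-UN/L.\tag{C1}
$$

Let $s\ge2$ be an integer with $N_0=N-sL\ge L$. Iterating Eq. (C1) yields

$$
E_1(N_0)\le E_1(N)+sL(2J+U)-sUN_0.\tag{C2}
$$

### 2. Trial States

Now let $\psi$ be a ground state with $N_0$ particles. Put $\nu_0=N_0/L$ and $\Delta_j=\|(n_j-\nu_0)\psi\|$. The hopping energy is at least $-2JN_0$. Comparison with the most uniform Fock state, together with $U\ge J$, gives

$$
\sum_j\Delta_j^2\le\frac{4JN_0}{U}+\frac L4\le\frac{17}{4}N_0.\tag{C3}
$$

Fix $\ell'\le\ell$ and let $Q=\{0,\dots,s-1\}^{\ell'}$. For $x\in\pm Q$ we define the $N$-particle states

$$
\psi_x=v^x\psi',\qquad v^x=v_1^{x_1}\cdots v_{\ell'}^{x_{\ell'}},\qquad \psi'=\prod_{j=1}^\ell v_j^{\,js}\,\psi.\tag{C4}
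$$

Relative to $\psi$, the occupation of site $j$ is raised by $y_j=s+x_j-x_{j-1}$, where undefined components of $x$ are zero. Since $0<y_j<2s$, these are normalized physical states. The average of $y_j$ over $Q$ and $-Q$ is $s$. The mean increase of $\langle V\rangle$ is therefore at most $sUN_0+2s^2UL$.

The hopping energy changes only through the amplitudes $s_j$. For $a,b,z\ge0$, squaring shows that

$$
\sqrt{(a+z)(b+z)}\le\sqrt{ab}+z+\sqrt z\,|\sqrt a-\sqrt b|.
$$

We take $z=2s$ and use $|\sqrt{n}-\sqrt{\nu_0}|\le|n-\nu_0|/\sqrt{\nu_0}$. The hopping energy then changes by at most

$$
2J\sum_{j=1}^\ell\Big[2s+\sqrt{2s}\Big(1+\frac{\Delta_j+\Delta_{j+1}}{\sqrt{\nu_0}}\Big)\Big]\le2JL\big[2s+\sqrt{2s}\,(1+\sqrt{17})\big]\le16\,sJL.\tag{C5}
$$

Adding both contributions to Eq. (C2), we obtain for the average over $Q$ and $-Q$

$$
\overline{\langle\psi_x|\tilde H|\psi_x\rangle}-E_1(N)\le L\,(2s^2U+sU+18sJ)\le12\,s^2UL.\tag{C6}
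$$

### 3. Rational Angles

Take $s=q$ and $\ell'=2r$, so that $|Q|=d^2$. By Eq. (5), the pairs $(v_1v_3\cdots v_{2a-1},\,v_{2a})$ with $a=1,\dots,r$ are mutually commuting clock-and-shift pairs on $\mathcal P$. Up to phases, the $v^x$ with $x\in Q$ are thus the $d^2$ generalized Pauli operators of a tensor factor $\mathbb C^d$. The same holds for $-Q$.

For $F\in\mathcal P$, their completeness relation gives

$$
\sum_{x\in Q}v^x|F\rangle\langle F|(v^x)^\dagger=d\;\mathbb 1\otimes\mathrm{Tr}_{\mathbb C^d}|F\rangle\langle F|\le d\,\|F\|^2.\tag{C7}
$$

Under the Bloch transform, $v^x$ acquires only a $\kappa$-dependent phase. Let $\chi$ be any unit vector, and let $F_\chi$ and $F$ be the transforms of $\chi$ and $\psi'$. Minkowski's inequality and Eq. (C7) give

$$
\Big(\sum_{x\in Q}|\langle\chi|\psi_x\rangle|^2\Big)^{1/2}\le\sqrt d\int d\kappa\,\|F_\chi\|\,\|F\|\le\sqrt d.\tag{C8}
$$

The uniform mixture $\rho$ of the trial states therefore obeys $\rho\le1/d$. Every such density matrix satisfies $\mathrm{Tr}\,\rho\tilde H\ge d^{-1}\sum_{i\le d}E_i$. Together with Eq. (C6), this proves Eq. (15).

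### 4. Arbitrary Angles

Take $s=2$ and $\ell'=2$. By Eq. (C6), for one of the two signs the four trial states have excess energies that sum to at most $192\,UL$. Let $\chi$ be a ground state, $\delta_x=1-|\langle\chi|\psi_x\rangle|^2$, and $\delta=\sum_x\delta_x$. Then $(E_2-E_1)\,\delta\le192\,UL$.

Suppose that $\delta\le\frac12$. The overlap $\langle\psi_x|\psi_{x'}\rangle$ differs from $\langle\psi_x|\chi\rangle\langle\chi|\psi_{x'}\rangle$ by at most $(\delta_x+\delta_{x'})/2$. The latter product has modulus at least $\frac12$. Hence the overlap is nonzero, and the two phases differ by at most $\frac\pi2(\delta_x+\delta_{x'})$.

Around the four edges of the square, the product of the approximate overlaps is positive. By Eq. (5), the product of the exact overlaps has phase $\pm\theta$. It follows that $|\theta|\le\pi\delta$.

Whether or not $\delta\le\frac12$, we thus have $\delta\ge|\theta|/2\pi$. This proves Eq. (16).

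## Appendix D: Calculation of the Coherences

*General formula.* The operators $b_j^\dagger b_{j'}/\nu$ and $n_j/\nu$ are bounded uniformly in $N$. By App. B, we may evaluate Eq. (17) in the state $G\psi_{f_0w}$ with an error $O(\eta)$. On this state $n_j/\nu=1+O(\eta^3)$, so $b_j^\dagger b_{j'}/\nu$ acts as $T_j\cdots T_{j'-1}$ to that accuracy. Conjugation with $G$ turns each $T_j$ into $t_j$. A fixed shift changes the Gaussian envelope by $O(\eta)$ in norm. Summing over the envelope leaves Eq. (18).

*Pseudo-fermions.* At $\theta=\pi$, Eq. (A1) represents the $u_j$ on $\mathcal C$ as the terms of a transverse-field Ising chain. Equivalently, they are the bilinears $i\gamma_j\gamma_{j+1}$ of $L$ Majorana operators. The free-fermion solution [14] states that the largest eigenvalue of $\sum_jz_ju_j$, for real $z_j$, is the sum of the positive eigenvalues of the $L\times L$ tridiagonal matrix with zero diagonal and off-diagonal entries $z_j$.

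At $z_j=1$ these eigenvalues belong to the eigenvectors $\sqrt{2/(L+1)}\,\sin[\pi aj/(L+1)]$ with $a\le L/2$. Differentiation with respect to $z_j$ gives $D_{jj}=\langle u_j\rangle_\varphi$ in the form (21).

*Three sites.* Equations (2) and (4) give

$$
t_1=u_1u_2\,v_2^\dagger,\qquad t_2=u_1^\dagger\,v_2v_1,\qquad t_1t_2=e^{i\theta}u_2\,v_1.\tag{D1}
$$

The $v_j$ commute with $K(0)$ and so preserve $\mathcal V$. By (a), each expectation value therefore factorizes into a $u$ part evaluated in $\varphi$ and a $v$ part evaluated in $w$.

On $\mathcal C=\mathbb C^q$, the discrete Fourier transform maps $(u_1,u_2)$ to $(u_2,u_1^\dagger)$ and commutes with $K(0)$. Hence $\langle u_1\rangle_\varphi=\langle u_2\rangle_\varphi=\lambda_0/4$. The constant trial vector shows that $\lambda_0\ge2$. Choosing $w$ as an eigenvector of $v_1$ proves Eq. (22).

At $\theta=\pi$ we have $\lambda_0=2\sqrt2$, and $G$ is real. For a real ground state, $w$ can thus be chosen real. On the two-dimensional space $\mathcal V$, the operators $v_1$ and $v_2$ are anticommuting real symmetric involutions. The same holds for $u_1$ and $u_2$ on $\mathcal C$. Therefore

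$$
\langle u_1u_2\rangle_\varphi=0,\qquad\langle v_2v_1\rangle_w=0,\qquad\langle v_1\rangle_w^2+\langle v_2\rangle_w^2=1.\tag{D2}
$$

The first two identities give $g^{(1)}_{12}\to0$ and $g^{(1)}_{23}\to0$.

The generalized reflection is the exchange $n_1\leftrightarrow n_3$, followed by $\prod_j(-1)^{n_j(n_j-1)/2}$. It is a real involution that commutes with $H$. It maps $Gv_1G^\dagger=T_1(-1)^{n_2}$ to the adjoint of $T_2(-1)^{n_3}=\pm Gv_2G^\dagger$. In a state of definite parity, $|\langle v_1\rangle_w|$ and $|\langle v_2\rangle_w|$ thus agree up to $O(\eta)$. By Eq. (D2), both tend to $1/\sqrt2$. Since $\langle u_2\rangle_\varphi=1/\sqrt2$, we obtain $|g^{(1)}_{13}|\to\frac12$, which completes Eq. (23).
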